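\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Representations of Lie algebras of Cartan type]{Dual pairs and
simple modules of restricted Lie algebras of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
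\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mt}{mt}

\begin{document}

\begin{abstract}
We attach a finite scheme $Z$ to a $p$-character of a Jacobson--Witt,
Poisson, or contact Lie algebra. Quantizing a space of maps out of $Z$,
we obtain a dual pair formed by this Lie algebra and a Lie algebra of
vector fields on $Z$. Except for certain $p$-characters of low height,
every simple module arises exactly once, either from this duality or by
coinduction from the standard maximal subalgebra.
\end{abstract}

\maketitle

Let $\fl$ be a restricted Lie algebra over an algebraically closed field
$\KK$ of characteristic $p>3$. Its simple modules are distributed among the
reduced enveloping algebras $U_\chi(\fl)$, $\chi\in\fl^*$. For $\fl$ of
classical type, the Kac--Weisfeiler theorem \cite{wk} reduces their study
to nilpotent $\chi$, where geometry takes over. Mirkovi\'c and Rumynin
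\cite{mr} built modules on Frobenius neighborhoods of subvarieties of a
Springer fiber. For large $p$, all simple modules are now described through
Springer fibers \cite{bmr,bm}.

For $p>5$, the remaining restricted simple Lie algebras are of Cartan type,
and much less is known about them; see the survey \cite{bf}. Chang
\cite{cha} settled the case of $W(1)$ in 1941, and Koreshkov
\cite{ko1,ko2} studied $H(2)$ and $W(2)$. In any number of variables, the
known results concern $p$-characters of height at most one
\cite{she,hol,hz}, certain nonsingular $p$-characters \cite{zha}, and
generic representations of the Poisson algebra \cite{skr}. Ma and Premet
\cite{mp} have recently found the Azumaya locus for $W(2)$. Shi \cite{shi}
has reduced restricted Lie algebras of dimension less than $p$ to reductive
ones, a range that contains no algebra of Cartan type.

Our aim is a geometric reduction theorem for Cartan type. Let $\fl$ be the
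Jacobson--Witt algebra $W(n)$, the Poisson algebra $P(n)$, or the contact
algebra $K(n)$. It is a free module over the truncated polynomial ring $O$
in $n$ variables, so $\chi$ has a support $Z\subseteq X=\Spec O$. Let
$\ell$ be the length of $Z$. Let $\fd$ be the Lie algebra of vector fields
on $Z$, preserving $\chi$ in the Poisson case. Theorem~\ref{main} applies to
all $\chi$ with $\ell\geq 3$, and to $\ell=2$ as well for $W(n)$. If $\fd$
fixes the closed point of $Z$, then coinduction from the standard maximal
subalgebra $\fl_0$ is a bijection on simple modules. Otherwise a quotient of
$U_\chi(\fl)$ is Morita equivalent to a reduced enveloping algebra of $\fd$,
and dimensions change by an explicit power of $p$. This accounts for all
simple modules unless $Z$ lies in a smooth hypersurface. In that case the
remaining ones are coinduced from $\fl_0$, and we say which they are.

The theorem lowers the number of variables whenever $Z\neq X$, that is,
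whenever $\chi$ does not have maximal height. For $P(n)$ this can always be
arranged by a twist. There are three further results.
\begin{itemize}
\item For odd $n$, a generic reduced enveloping algebra of $W(n)$ is a
matrix algebra over one of $K(n)$ (Corollary~\ref{contact}). Equivalences of
this kind are asked for in \cite[Problem 6]{bf}.
\item For $W(2)$ we also treat maximal height (Theorem~\ref{w2}). All simple
$W(2)$-modules but two have dimension $ep^a$ with $e<p$
(Corollary~\ref{w2dim}).
\item If $p>n+1$ and $p^2\nmid\ell$, then, up to powers of $p$, the
dimensions in Theorem~\ref{main} are dimensions of simple modules over
classical Lie algebras of rank at most $n$ (Corollary~\ref{classical}).
\end{itemize}
We do not obtain a reduction to fewer variables at maximal height for $W(n)$
and $K(n)$ with $n\geq3$. The special algebras $S(n)$ appear only in the
role of $\fd$.

The construction goes as follows. Both $\fl$ and $\fd$ act on a symplectic
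space of maps out of $Z$. For smooth manifolds these are the dual pairs of
fluid dynamics, found by Marsden and Weinstein \cite{mw}, Holm and Marsden
\cite{hm}, and Haller and Vizman \cite{hv}; see also \cite{gv}. We quantize
them on a Frobenius neighborhood, in the spirit of \cite{mr} and of Howe
duality \cite{how}. The Groenewold--van Hove obstruction to quantizing all
Hamiltonians involves the square of the delta function of the diagonal in
$Z\times Z$. This square vanishes when $p$ divides $\ell$. The image of the
enveloping algebra is then, as a space of symbols, exactly the ring of
functions on the image of the moment map. Thus questions about simple
modules become questions about tangent spaces.

Section 1 recalls what we need about Frobenius neighborhoods. We construct
the modules in Section 2 and study their moment maps in Section 3. The main
theorem is proved in Section 4, and Section 5 deals with dimensions.
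Section 6 contains an example and a question.

\subsection{Notational conventions}

\subsubsection{Modules} \label{standard}
All modules are finite-dimensional. For restricted Lie algebras
$\fh'\subseteq\fh$ we write $u(\fh)=U_0(\fh)$ and
$$\Coind_{\fh'}^{\fh}M=\mathrm{Hom}_{U_\chi(\fh')}(U_\chi(\fh),M).$$
We use three standard facts \cite{sf,jan}. The algebra $U_\chi(\fh)$ is
Frobenius. The tensor product of a free $U_\chi(\fh)$-module and a
$U_{\chi'}(\fh)$-module is free over $U_{\chi+\chi'}(\fh)$. If all elements
of $\fh$ are $p$-nilpotent, then $U_\chi(\fh)$ has only one simple module.

\subsubsection{The three types}
Let $O=O_n=\KK[x_1,\ldots,x_n]/(x_i^p)$, with maximal ideal $\fm$, and let
$X=\Spec O$. We put $\g=\Der O$ and $\g_0=\fm\g$. The Lie algebra $\fl$ is a
space of functions of $q_1,\ldots,q_d,\xi_1,\ldots,\xi_d$ with the bracket
$$\{f,h\}=f\triangleright h-h\triangleright f,\qquad
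f\triangleright h=\sum_j\frac{\partial f}{\partial\xi_j}
\frac{\partial h}{\partial q_j}.$$
\begin{itemize}
\item[(W)] $n=d$, $x=q$, and $\fl=W(n)=\bigoplus_jO\xi_j\cong\g$.
\item[(P)] $n=2d$, $x=(q,\xi)$, and $\fl=P(n)=O$.
\item[(K)] $n=2d-1$, $\xi_1^p=1$, $x=(q,\xi_2/\xi_1,\ldots,\xi_d/\xi_1)$,
and $\fl=K(n)=O\xi_1$.
\end{itemize}
The simple Hamiltonian and contact algebras are $[P(n),P(n)]/\KK$ and
$[K(n),K(n)]$. The bracket makes $\fl$ act transitively on $X$. The kernel
of this action is $\KK$ in type P and zero otherwise. The stabilizer of
$\fm$ is denoted $\fl_0$. The $p$-map corresponds to the $p$-th power of
derivations of $O$. In type P we normalize it so that $h^{[p]}$ has no
constant term when $h$ is a monomial.

\subsubsection{Support of a $p$-character} \label{support}
Given $\chi\in\fl^*$, we set
$$I=\{c\in O\mid\chi(c\fl)=0\},\qquad Z=\Spec O/I,\qquad\ell=\dim O/I.$$
We call $\chi$ {\em small} if $\ell\leq1$ in type W, or $\ell\leq2$ in types
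P and K. Small $p$-characters have height at most one. The condition $I=0$
means that $\chi$ has maximal height.

In types P and K we identify $\fl$ with $O$ as an $O$-module. Then $\chi$
induces a functional $\mu$ on $O/I$, and the form $\mu(ab)$ is
nondegenerate. We put $\fd=\Der(O/I)$ in types W and K, and
$\fd=\{D\in\Der(O/I)\mid\mu\circ D=0\}$ in type P.

\section{Frobenius neighborhoods}

\subsection{Infinitesimal actions}

\subsubsection{Balls} \label{ball}
The Frobenius neighborhood $\widehat v$ of a point $v$ of an affine space is
cut out by the $p$-th powers of the functions vanishing at $v$. We call a
scheme isomorphic to some $\widehat v$ {\em a ball}. Its {\em rank} is the
dimension of its tangent space. Functions that vanish at the closed point
form a system of coordinates as soon as their differentials form a basis. A
morphism from a ball that is injective on the tangent space is a closed
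embedding. A ball embedded in another ball is cut out by part of a
coordinate system, so it has a normal bundle.

A restricted Lie algebra $\fh$ determines the group scheme
$H=\Spec u(\fh)^*$, which is a ball. Any action of $H$ preserves Frobenius
neighborhoods \cite[2.2.3]{mr}. Suppose that $H$ acts on a ball $Y$ {\em
freely}, meaning that $\fh$ injects into the tangent space of $Y$. Then
$H\times Y'\to Y$ is an isomorphism for a complementary coordinate ball
$Y'$. Hence $\OO(Y)$ is free over $u(\fh)$, and $Y/H$ is a ball of rank
$\mathrm{rk}\,Y-\dim\fh$. The next lemma is the usual imprimitivity theorem.

\subsubsection{Lemma} \label{imp}
Let $\fh$ act restrictedly by derivations on a finite-dimensional local
commutative algebra $(C,\fm_C)$. Let $\fh'$ be the stabilizer of $\fm_C$ and
$\fj$ the largest proper stable ideal. Then
$C/\fj\cong\Coind_{\fh'}^\fh\KK$. The functors $V\mapsto V/\fm_CV$ and
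$\Coind_{\fh'}^\fh$ are inverse equivalences between $U_\chi(\fh)$-modules
with a compatible action of $C/\fj$ and $U_\chi(\fh')$-modules.

\subsubsection{Proof}
The natural map $C\to\Coind_{\fh'}^\fh\KK=\OO(H/H')$ has kernel $\fj$. It is
onto because $\fh/\fh'$ injects into the tangent space of $\Spec C$. The
module $\Coind_{\fh'}^\fh M$ is free over $C/\fj$ with fiber $M$. The
natural map $V\to\Coind_{\fh'}^\fh(V/\fm_CV)$ is $C$-linear and bijective on
fibers. Since its target is free, it is bijective. $\Box$

\subsection{Differential operators}

\subsubsection{Symbols} \label{symbol}
Let $Q$ be a vector space with coordinates $q_a$, and let $\xi_a$ be the
dual coordinates on $Q^*$. For $v=(q^0,\xi^0)\in Q\oplus Q^*$ we put
$$R=\OO(\widehat v),\qquad E=\OO(\widehat{q^0}).$$
We replace $\xi_a$ with $\partial/\partial q_a+\xi^0_a$, keeping the $q_a$
on the left. This defines a linear bijection $\Op:R\to\End E$. Composition
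of operators corresponds to the product
\begin{equation}\label{star}
F'*F=F'(q,\xi+\tau)\,F.
\end{equation}
Here $F'(q,\xi+\tau)$ is expanded in commuting variables $\tau_a$, and
$\tau_a$ acts as $\partial/\partial q_a$ on $F$ only.

\subsubsection{Linear vector fields} \label{linear}
For $D\in\mathfrak{gl}(Q)$, let $\Phi_D=\xi(Dq)\in R$. By (\ref{star}), the
commutator with $\Phi_D$ is the vector field $(Dq,-D^*\xi)$ on $\widehat v$.
In particular, $[\Phi_D,\Phi_{D'}]=-\Phi_{[D,D']}$. The operator
$\Op\Phi_D$ is the covariant derivative along $Dq$ for the connection
$d+\xi^0$. Since $p$-curvature is $p$-linear,
$$(\Op\Phi_D)^p-\Op\Phi_{D^p}=\Phi_D(v)^p.$$
Thus the operators $\Op\Phi_D$ make $E$ a right
$U_\eta(\mathfrak{gl}(Q))$-module, where $\eta(D)=\Phi_D(v)$. Their
negatives make it a left module with $p$-character $-\eta$.

\section{Representations on spaces of maps}

\subsection{Local functionals}

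\subsubsection{Definition}
{\em A datum} is a pair $(A,v)$ of the following kind. The algebra $A$ is
finite-dimensional, commutative and local, and $a^p=0$ for all $a\in\fm_A$.
The point $v=(q^0,\xi^0)$ lies in $A^d\oplus(A^*)^d$, and all
$q^0_j\in\fm_A$. In types P and K we also require that
\begin{itemize}
\item $p$ divides $\dim A$;
\item $A$ carries a functional $\mu$ with $\mu(ab)$ nondegenerate, by which
we identify $A^*$ with $A$;
\item all $\xi_j^0\in\fm_A$, except that $\xi_1^0=1$ in type K.
\end{itemize}

We apply \ref{symbol} with $Q=A^d$. Let $\phi=(q,\xi)$ be the universal
point of $\widehat v$, so that $q_j\in R\otimes A$ and
$\xi_j\in R\otimes A^*$. Substitution of $\phi$ is a homomorphism
$$\psi:O\to R\otimes A,\qquad c\mapsto c(\phi).$$
We write $\bar c\in R$ for $\psi(c)$ modulo $\fm_A$. For $h\in\fl$ we define
$F_h\in R$ by
$$F_h=\sum_j\xi_j(\psi(c_j))\ \mbox{ for }h=\sum_j c_j\xi_j
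\mbox{ in type W},$$
and by $F_h=\mu(h(\phi))$ in types P and K. The functions $F_h$ and $\bar c$
together define {\em the moment map}
$$m:\widehat v\to\fl^*\times X.$$

\subsubsection{Lemma} \label{comm}
Let $\fa$ be a proper ideal of $A$. In types P and K, assume that
$\fa^\perp\subseteq\fa$, and let $C_\fa\subseteq R$ be the algebra of
functions of $\phi$ modulo $\fa$. In type W, let $C_\fa$ be the algebra of
functions of $q$ modulo $\fa$. Then $*$ is the ordinary product on $C_\fa$.
The commutator with $F_h$ preserves $C_\fa$, and
$$[F_h,\psi(c)]\equiv\psi(\{h,c\})\pmod{R\otimes\fa}.$$

\subsubsection{Proof}
If $F'\in C_\fa$, then $F'(q,\xi+\tau)$ involves only derivatives in the
directions of $\fa^\perp$, and none at all in type W. These derivatives kill
$C_\fa$. Next, $[F,q_a]=\partial F/\partial\xi_a$ and
$[F,\xi_a]=-\partial F/\partial q_a$ for any $F$. So the commutator with
$F_h$ takes $\phi$ to the value at $\phi$ of the Hamiltonian vector field of
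$h$. Modulo $\fa$, the relevant components of this value have coefficients
in $C_\fa$. The Leibniz rule completes the proof. $\Box$

\subsection{Products of local functionals}

\subsubsection{}
Fix $f_1,\ldots,f_k\in\fl$. For $J\subseteq\{1,\ldots,k\}$ and $h$ in $\fl$
or $O$, we put
$$h_J=\sum_{j:J\to\{1,\ldots,d\}}
\Big(\prod_{i\in J}\frac{\partial f_i}{\partial\xi_{j(i)}}\Big)
\Big(\prod_{i\in J}\frac{\partial}{\partial q_{j(i)}}\Big)h.$$
The derivatives $\partial f_i/\partial\xi_j$ lie in $O$, so $h_J$ again lies
in $\fl$ or $O$, respectively. In type W the following formula is familiar
from the theory of pre-Lie algebras \cite{og}. Our construction depends on
the fact that it also holds in the other two types.

\subsubsection{Lemma} \label{product}
For $h\in\fl$ and $c\in O$,
\begin{align*}
(F_{f_1}\cdots F_{f_k})*F_h&=\sum_JF_{h_J}\prod_{i\notin J}F_{f_i},\\
(F_{f_1}\cdots F_{f_k})*\bar c&=\sum_J\overline{c_J}\prod_{i\notin J}F_{f_i}.
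\end{align*}

\subsubsection{Proof}
Let $e_a$ and $e^a$ be dual bases of $A$ and $A^*$, and let
$\tau_j=\sum_a\tau_{ja}e^a$. We expand each factor $F_{f_i}(q,\xi+\tau)$ in
(\ref{star}). Its constant term is $F_{f_i}$. Its linear term is the
derivative along the vector of $A^d$ with components
$(\partial f_i/\partial\xi_j)(\phi)$. Choosing the linear term for $i\in J$
and the constant term for $i\notin J$, we get the summands in the lemma.

In type W there are no other terms. In types P and K the other terms are
combinations of multiples of the operators $\mu(b\tau_j\tau_{j'})$ with
$b\in A$. For any function $h$ of $q$ and $\xi$,
$$\mu(b\tau_j\tau_{j'})\,h(\phi)=
(\mu\otimes1)\big((b\otimes1)\delta^2\big)\cdot
\frac{\partial^2h}{\partial q_j\partial q_{j'}}(\phi),
\qquad\delta=\sum_ae^a\otimes e_a.$$
Since $F_h$ and $\bar c$ are coordinates of $h(\phi)$ and $c(\phi)$, it is
enough to show that $\delta^2=0$. We have
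$(b\otimes1)\delta=(1\otimes b)\delta$ for all $b\in A$. Hence
$\delta^2=(1\otimes\epsilon)\delta$ with $\epsilon=\sum_ae^ae_a$. Now
$\mu(\epsilon b)$ is the trace of multiplication by $b$ on $A$. It vanishes
because $A$ is local and $p$ divides $\dim A$. So $\epsilon=0$. $\Box$

\subsubsection{Proposition} \label{rep}
Let $\UU=U(\fl)\otimes O$ be the smash product.
\begin{enumerate}
\item The operators $\Op F_h$ and $\Op\bar c$ make $E$ a $\UU$-module. Its
$p$-character is $h\mapsto F_h(v)$.
\item There is a linear bijection $\sigma:\UU\to\OO(\fl^*\times X)$,
independent of the datum, such that $\sigma(U(\fl))=\OO(\fl^*)$ and each
$u\in\UU$ acts on $E$ as $\Op(m^*\sigma(u))$.
\end{enumerate}

\subsubsection{Proof}
Lemma~\ref{product} with $k=1$ gives $[F_f,F_h]=F_{\{f,h\}}$.
Lemma~\ref{comm} with $\fa=\fm_A$ gives the other relations of $\UU$.

Using Lemma~\ref{product} repeatedly, we write
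$F_{f_1}*\cdots*F_{f_k}*\bar c$ as the pullback under $m$ of a universal
element of $\OO(\fl^*)\otimes O$. This element is $f_1\cdots f_k\otimes c$
plus terms of lower degree on $\fl^*$. It lies in $\OO(\fl^*)$ if $c=1$.
Applying this to a Poincar\'e--Birkhoff--Witt basis, we obtain $\sigma$.

It remains to find the $p$-character. By Lemma~\ref{product} and induction
on $k$, there are universal elements $w_1=h,w_2,\ldots$ of $\fl$ such that
$$F_h^{*k}=\sum_\Pi\prod_{B\in\Pi}F_{w_{|B|}},$$
where $\Pi$ runs over the partitions of the set $\{1,\ldots,k\}$. Indeed, a
partition of $\{1,\ldots,k+1\}$ is obtained by merging some of the blocks of
a partition of $\{1,\ldots,k\}$ with the element $k+1$. For $k=p$, the cyclic
group of order $p$ permutes the partitions and fixes only two of them. Hence
$$F_h^{*p}=F_h^p+F_{w_p}=F_h(v)^p+F_{w_p}.$$
The map $c\mapsto\bar c$ is injective. Taking commutators with $\bar c$, we
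see that $w_p$ acts on $O$ as the $p$-th power of $h$. So $w_p=h^{[p]}$ in
types W and K. In type P it suffices to consider a monomial $h$, of degree
$e$, say. Then $w_p$ is homogeneous of degree $p(e-2)+2\neq0$, and again
$w_p=h^{[p]}$. $\Box$

\section{Images of moment maps}

From now on $\chi$ is not small. We write $A=O/I$, and $\pi:O\to A$ is the
projection.

\subsection{Two data attached to a $p$-character}

\subsubsection{The minimal datum}
Put $q_j^0=\pi(q_j)$. In type W, let $\xi_j^0\in A^*$ be induced by
$c\mapsto\chi(c\xi_j)$. In type P, let $\xi_j^0=\pi(\xi_j)$. In type K, let
$\xi_j^0=\pi(\xi_j/\xi_1)$. The pair $(A,v)$ is always a datum in type W. In
the other types it is one when $p$ divides $\ell$. We keep the letter $E$
for its module.

\subsubsection{The enlarged datum}
Let $A^+=A\oplus U$ with $\fm_AU=0$. In type W, the space $U$ has a basis
$u_1,\ldots,u_n$, and $U^2=0$.

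In types P and K, the space $U$ carries a nondegenerate symmetric form, and
$u_1,\ldots,u_n$ is a basis of an isotropic subspace. We choose $\dim U$ so
that $p$ divides $\dim A^+$. The product is $uu'=(u,u')s$, where $s$ is the
element of the socle of $A$ with $\mu(s)=1$.

Functionals on $A$ are extended by zero on $U$. We obtain $v^+$ from $v$ by
adding $u_i$ to the coordinate $q_j$ or $\xi_j$ that corresponds to $x_i$.
Thus $\psi(x_i)$ takes the value $\pi(x_i)+u_i$ at $v^+$. The pair
$(A^+,v^+)$ is a datum, and we denote its module by $E^+$.

\subsubsection{Three balls}
Let $G=\Spec u(\g)^*$. Its points over a commutative algebra $\Lambda$ are
the automorphisms $g$ of $\Lambda\otimes O$ such that the coefficients of
$g(x_i)-x_i$ have zero $p$-th power. In this section $G$ acts on the free
$O$-module $\fl$ {\em coefficientwise}, even in type W. It also acts on
$\fl^*$ and on $X$.

Let $J\subseteq I$ be an ideal and $y\in\g$. For $c\in J$ and $h\in\fl$ we
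have $\chi(y(ch))=\chi(y(c)h)$. Therefore
\begin{equation}\label{basic}
y\chi\in(J\fl)^\perp\iff y(J)\subseteq I.
\end{equation}
Put $I^+=I\cap\fm^2$ in type W and $I^+=I\cap\fm^3$ in type K. We define
subspaces $T\subseteq T^+$ of $\fl^*$ by
\begin{align*}
T&=(I\fl)^\perp,&T^+&=(I^+\fl)^\perp&&\mbox{in types W and K},\\
T&=0,&T^+&=(\KK+\fm^3)^\perp&&\mbox{in type P}.
\end{align*}
Let $S$ and $S^+$ be the Frobenius neighborhoods of $\chi$ in $\chi+T$ and
$\chi+T^+$. We set
$$\fn=\{y\in\g\mid y\chi\in T\},\qquad\fn_0=\fn\cap\g_0,\qquad
\fn^+=\{y\in\g_0\mid y\chi\in T^+\}.$$
By (\ref{basic}), $\fn$ is the stabilizer of $\chi+T$ in $\g$, it preserves
$I$, and $\fn/I\g=\fd$. Similarly, $\fn^+$ is the stabilizer of $\chi+T^+$
in $\g_0$. Let $N,N_0,N^+$ be the corresponding subgroup schemes of $G$. We
form the balls
$$\Sigma=G\times^NS,\qquad\Sigma_0=G\times^{N_0}S,\qquad
\Sigma^+=G\times^{N^+}S^+.$$
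The map $[g,\zeta]\mapsto g\zeta$ embeds $\Sigma$ in $\fl^*$, because it is
injective on the tangent space. For the same reason,
$[g,\zeta]\mapsto(g\zeta,g\cdot0)$ gives embeddings
$\Sigma_0\subseteq\Sigma^+\subseteq\fl^*\times X$. In all three types,
\begin{equation}\label{rank}
\mathrm{rk}\,\Sigma=n\ell-\dim\fd+\dim T=2d\ell-\dim\fd.
\end{equation}

\subsubsection{Lemma} \label{image}
The scheme-theoretic image of $\widehat v$ under the moment map is
$\Sigma_0$. The image of $\widehat{v^+}$ lies in $\Sigma^+$. In particular,
both modules have $p$-character $\chi$.

\subsubsection{Proof}
A $\Lambda$-point of $\widehat v$ amounts to a pair $(\psi,\zeta)$. Here
$\psi:O\to\Lambda\otimes A$ has the form $\pi\circ g^{-1}$ with
$g\in G(\Lambda)$, and $\zeta\in S(\Lambda)$ is viewed as a functional on
$\fl/I\fl$. It is $\xi$ in type W, $\xi_1$ in type K, and $\mu$ in type P.
Then $F_h=\zeta(\psi(h))$, so the moment of the point is
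$(g\zeta,g\cdot0)$. All pairs $(g,\zeta)$ occur. This proves the first
claim, and it does not require that $p$ divide $\ell$.

Write the universal point of $\widehat{v^+}$ as $\phi+\phi_U$ according to
$A^+=A\oplus U$. Then $\phi$ is a point of $\widehat v$, given by some
$(g,\zeta)$. By Taylor's formula, $F_h(\phi+\phi_U)-F_h(\phi)$ is a
combination of derivatives of $h$ at the point $\phi$ modulo $\fm_A$. In
type W these are the first derivatives of the coefficients of $h$, with
factors $\xi_{j,U}(q_{i,U})$. In types P and K they are the second
derivatives, with factors $\frac12(\phi_{i,U},\phi_{j,U})$. All these
factors vanish at $v^+$. So the difference is $(g\zeta')(h)$, where $\zeta'$
lies in the Frobenius neighborhood of $0$ in $T^+$. The moment is therefore
the point $[g,\zeta+\zeta']$ of $\Sigma^+$. $\Box$

\subsubsection{Lemma} \label{exhaust}
The composition factors of the $\UU$-module $E^+$ are the modules
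$\Coind_{\fl_0}^\fl M$ for all simple $U_\chi(\fl_0)$-modules $M$. Every
simple $U_\chi(\fl)$-module is a composition factor of $E^+$.

\subsubsection{Proof}
By Lemma~\ref{imp}, the $\Coind_{\fl_0}^\fl M$ are the simple $\UU$-modules
with $p$-character $\chi$. Every simple $U_\chi(\fl)$-module embeds in one
of them. So we only have to show that they all occur.

Let $U'$ be a complement in $U$ to the span of the $u_i$. In types P and K,
we choose it to contain its own orthogonal. Lemma~\ref{comm} then applies to
the ideal $\fa=\fm_A+U'$ of $A^+$. At the point $v^+$, the map $\psi$
induces an isomorphism $O/\fm^2\cong A^+/\fa$. Hence the stabilizer
$\fh\subseteq\fl$ of the maximal ideal of $C_\fa$ satisfies
$\{\fh,O\}\subseteq\fm^2$. So $\fh$ lies in $\fl_0$ and consists of
$p$-nilpotent elements.

By Lemma~\ref{imp}, the $\UU$-module $E^+$ has a quotient
$$\Coind_\fh^\fl E_1=\Coind_{\fl_0}^\fl\Coind_\fh^{\fl_0}E_1
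\qquad\mbox{with }E_1\neq0.$$
Since $U_\chi(\fh)$ has only one simple module, there is a nonzero $\fh$-map
$M\to E_1$. Hence $M$ embeds in $\Coind_\fh^{\fl_0}E_1$. $\Box$

\subsection{Comparison of the two images}

\subsubsection{}
In type W we put $\fl'=I\fl$ and $\fk=\{a\in I\fl\mid\chi(\g a)=0\}$. In
types P and K we put $\fl'=\fk=I^2\fl$. In all types, $\fl'$ is $N$-stable,
$\fm\fl'$ is orthogonal to $T^+$, and $\fk$ is orthogonal to the tangent
space $T+\g\chi$ of $\Sigma$. Moreover, $\fk$ is an $O$-submodule of $\fl'$.
In type W this follows from $\chi(y(ca))=\chi((cy)a)$ for $a\in I\fl$.

\subsubsection{Lemma} \label{normal}
$T^+\cap\fk^\perp\subseteq T+\fn^+\chi$.

\subsubsection{Proof}
By the definition of $\fn^+$, it is enough to show that the left side lies
in $T+\g_0\chi$.

In type W we have $\fk^\perp=T+\g\chi$. By (\ref{basic}), we must show that
$y(I^+)\subseteq I$ implies $y\in\fn+\g_0$. Choose coordinates
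$z_1,\ldots,z_n$ on $X$ such that $I=I^++\KK z_1+\cdots+\KK z_e$. For
$i\leq e$ and $c\in\fm$ we have $cz_i\in I^+$, and hence $c\,y(z_i)\in I$.
Since $I\neq\fm$, it follows that $y(z_i)\in\fm$. So
$y'=\sum_{i\leq e}y(z_i)\,\partial/\partial z_i$ lies in $\g_0$ and maps
$\fm^2$ into $I$. The difference $y-y'$ kills $z_1,\ldots,z_e$ and maps
$I^+$ into $I$. Thus it lies in $\fn$.

In types P and K we prove the dual inclusion
$(T+\g_0\chi)^\perp\subseteq(T^+)^\perp+I^2$. Let $c$ belong to the left
side. Then $\chi$ kills the ideals $\fm\,\partial c/\partial x_i$, so each
$\pi(\partial c/\partial x_i)$ lies in the socle of $A$. This socle is
one-dimensional and $\ell\geq3$, so it is contained in $\fm_A^2$. Thus all
$\partial c/\partial x_i$ lie in $I+\fm^2$. Consequently $c$ has no linear
part, and its quadratic part lies in the symmetric square of
$(I+\fm^2)/\fm^2$. We get $c\in\KK+\fm^3+I^2$, which settles type P. In type
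K we also have $c\in I$, so $c\in I^++I^2$. $\Box$

\subsubsection{Proposition} \label{conductor}
Let $\II\subset\OO(\Sigma^+)$ be the ideal of $\Sigma_0$. Every element of
$\II$ is the pullback of a function on $\fl^*$. If $I\subseteq\fm^2$, then
$\II=0$.

\subsubsection{Proof}
The normal space of $\Sigma_0$ in $\Sigma^+$ at the closed point is
$T^+/(T+\fn^+\chi)$. If $I\subseteq\fm^2$, then $\fk$ is orthogonal to
$T^+$, and this space vanishes by Lemma~\ref{normal}. This gives the second
claim.

Let $\II'\subseteq\II$ be the set of pullbacks of the functions on $\fl^*$
that vanish on $\Sigma$. It is a subspace closed under multiplication. It
suffices to prove that $\II=\II'+\II^2$. Indeed, this gives
$\II^j\subseteq\II'+\II^{j+1}$ for all $j$, and $\II$ is nilpotent.

The fiber $Y$ of $\Sigma_0$ over $\chi$ is $N/N_0$. It consists of the
points $[g,g^{-1}\chi]$ with $g\in N$, and it embeds in $X$. Let
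$\mathcal N$ be the restriction of the conormal bundle $\II/\II^2$ to $Y$.
By Nakayama's lemma over $\OO(\fl^*)$, we only need $\II'$ to map onto
$\mathcal N$.

The normal bundle is spanned by the directions $t\in T^+$ along $S^+$. So an
element of $\mathcal N$ is determined by the function of
$(g,t)\in N\times T^+$ that it defines. Each $a\in\fk$ is the differential
at $\chi$ of a function vanishing on $\Sigma$. The image of that function in
$\mathcal N$ is
$$\nu_a(g,t)=t(g^{-1}a).$$
Since $g^{-1}a\in\fl'$ and $t(\fm\fl')=0$, we have
$\nu_{ca}(g,t)=c(g\cdot0)\,\nu_a(g,t)$ for $c\in O$. Thus the $\nu_a$ form
an $\OO(Y)$-submodule of $\mathcal N$. By Lemma~\ref{normal}, they span the
conormal space at the closed point. By Nakayama's lemma again, they exhaust
$\mathcal N$. $\Box$

\section{Dual pairs and simple modules}

\subsection{The dual pair}

\subsubsection{} \label{moving}
Suppose that $\fd$ does not preserve $\fm_A$. Then some $a\in\fm_A$ and some
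$D\in\Der A$ satisfy $D(a)=1$. If $ab=0$, then $a^{p-1}D^{p-1}(b)=-b$. Hence
$A$ is free over $\KK[a]/(a^p)$, and $p$ divides $\ell$. So the module $E$
is defined. In types P and K we also get
$$(\fm_A^2)^\perp\subseteq\{b\in A\mid a^2b=0\}=a^{p-2}A\subseteq\fm_A^3.$$
The Lie algebra $\fd$ acts linearly on $A^d$. By \ref{linear}, $E$ is a
right $U_\eta(\fd)$-module, where
\begin{equation}\label{eta}
\eta(D)=\sum_j\xi_j^0(Dq_j^0).
\end{equation}
In type W, $\eta$ is the functional that $\chi$ induces on $\fn/I\g$.

\subsubsection{Theorem} \label{howe}
Suppose that $\fd$ does not preserve $\fm_A$.
\begin{enumerate}
\item The image of $U_\chi(\fl)$ in $\End E$ is $\End_\fd E$.
\item A direct sum of several copies of $E$ is free over $U_\eta(\fd)$.
\end{enumerate}

\subsubsection{Proof}
We describe the points of $\widehat v$ by pairs $(\psi,\zeta)$, as in the
proof of Lemma~\ref{image}. For $D\in\fd$, the vector field $(Dq,-D^*\xi)$
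becomes $(D\circ\psi,-\zeta\circ D)$. This is clear in type W. In type P it
follows from $D^*=-D$, and in type K from $D^*(ab)=aD^*(b)-D(a)b$.

Therefore the functions $F_h=\zeta(\psi(h))$ are $\fd$-invariant. The action
of $\fd$ on $\widehat v$ is free, because $\pi$ is onto. By \ref{ball},
$\dim R^\fd=p^{2d\ell-\dim\fd}$. By Lemma~\ref{image} and (\ref{rank}), the
subalgebra $m^*\OO(\fl^*)$ of $R^\fd$ has the same dimension, so the two
coincide. Now (1) follows from Proposition~\ref{rep}.

To prove (2), we regard $E$ as a left $U_{-\eta}(\fd)$-module. By
\ref{ball}, $E\otimes E^*\cong R$ is free over $u(\fd)$. So $E$ is
projective, being a direct summand of $E\otimes E^*\otimes E$. We claim that
\begin{equation}\label{eigen}
E\otimes A\cong E^{\oplus\ell}.
\end{equation}

Each $\psi(c)\in R\otimes A$ is $\fd$-invariant, so it defines a $\fd$-map
$\Op\psi(c):E\to E\otimes A$. Let $\Gamma$ be a set of monomials, closed
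under taking divisors, which gives a basis of
$\bigoplus_k\fm_A^k/\fm_A^{k+1}$. The standard monomials for any monomial
order will do. It is enough to show that the images of the maps
$\Op\psi(x^\beta)$ with $x^\beta\in\Gamma$ span $E\otimes A$. For
$x^\alpha\in\Gamma$, their span contains the image of $\Op\omega_\alpha$,
where
$$\omega_\alpha=\sum_{\beta\leq\alpha}\binom\alpha\beta\,
\psi(x^\beta)*\overline{(-x)^{\alpha-\beta}}.$$

In type W we have $\psi(c)*\overline{c'}=\psi(c)\,\overline{c'}$. In types P
and K, $\tau_j$ acts on $\overline{c'}$ as $s$ times a derivative, and
$s^2=0$. Hence
$$\psi(c)*\overline{c'}=\psi(c)\,\overline{c'}
+s\,(c\triangleright c')(\phi).$$
In $\omega_\alpha$, the additional terms add up to a mixed second derivative
of $(x'-x'')^\alpha$ on the diagonal $x'=x''$. So they cancel unless
$|\alpha|=2$. Since $s\in\fm_A^3$ by \ref{moving}, in all types
$$\omega_\alpha\equiv(\psi(x)-\bar x)^\alpha
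\pmod{R\otimes\fm_A^{|\alpha|+1}}.$$
By \ref{moving}, Lemma~\ref{comm} applies to $\fa=\fm_A^2$. The classes of
the $\omega_\alpha$ with $|\alpha|=k$ lie in
$C_\fa\otimes\fm_A^k/\fm_A^{k+1}$. They form a basis over $C_\fa$, since
they do so at the closed point. Thus our span contains
$E\otimes\fm_A^k$ modulo $E\otimes\fm_A^{k+1}$ for every $k$. This proves
(\ref{eigen}).

The group scheme of $\fd$ embeds in $GL(A)$. So for large $j$ the module
$B=\bigoplus_{i\leq j}A^{\otimes i}$ is faithful over $u(\fd)$. As $u(\fd)$
is Frobenius, it is a direct summand of a sum of copies of $B$. Hence
tensoring with $B$ acts on the classes of indecomposable projective
$U_{-\eta}(\fd)$-modules by a matrix with positive entries. The class of the
regular module is a nonnegative eigenvector. By (\ref{eigen}), so is the
class of $E$. They are proportional by the Perron--Frobenius theorem.
$\Box$

\subsection{Description of simple modules}

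\subsubsection{Theorem} \label{main}
Let $\fl$ be $W(n)$, $P(n)$, or $K(n)$, and suppose that $\chi\in\fl^*$ is
not small. Let $I$, $A=O/I$, $\ell$, and $\fd$ be as in \ref{support}.

(a) Suppose that $\fd$ preserves $\fm_A$. Then $\Coind_{\fl_0}^\fl$ is a
bijection from the simple $U_\chi(\fl_0)$-modules to the simple
$U_\chi(\fl)$-modules, up to isomorphism.

(b) Suppose that $\fd$ does not preserve $\fm_A$, and define $\eta$ by
(\ref{eta}). The following is a complete list of simple
$U_\chi(\fl)$-modules, without repetitions.
\begin{enumerate}
\item The modules $\Theta(V)=E\otimes_{U_\eta(\fd)}V$, where $V$ is a simple
$U_\eta(\fd)$-module. One has
$$\dim\Theta(V)=p^{\,d\ell-\dim\fd}\dim V.$$
\item The modules $\Coind_{\fl_0}^\fl M$, where $M$ is a simple
$U_\chi(\fl_0)$-module that is not a composition factor of $E/\fm E$.
\end{enumerate}
The second family is empty if $I\subseteq\fm^2$.

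\subsubsection{Proof}
Let $B'\subseteq B$ be the images of $U(\fl)$ and $\UU$ in $\End E^+$. By
Lemma~\ref{exhaust}, the simple $B'$-modules are all the simple
$U_\chi(\fl)$-modules. The simple $B$-modules are all the
$\Coind_{\fl_0}^\fl M$. By Proposition~\ref{rep} and Lemma~\ref{image}, the
action of $u\in\UU$ on $E^+$ depends only on the restriction of $\sigma(u)$
to $\Sigma^+$.

In case (a) we have $N_0=N$, so $\Sigma_0$ embeds in $\fl^*$. Together with
Proposition~\ref{conductor}, this shows that every function on $\Sigma^+$
comes from $\fl^*$. Hence $B'=B$, which proves (a).

In case (b), let $K\subseteq B$ be the image of the annihilator of $E$ in
$\UU$. An element $u$ kills $E$ exactly when $\sigma(u)$ vanishes on
$\Sigma_0$. For such $u$, Proposition~\ref{conductor} gives $u'\in U(\fl)$
with $\sigma(u')=\sigma(u)$ on $\Sigma^+$. Then $u'$ also kills $E$, and it
acts on $E^+$ as $u$ does. Thus $K$ is an ideal of $B$ that is contained in
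$B'$. It is also the image of the annihilator of $E$ in $U(\fl)$.

It follows that the simple $B'$-modules killed by $K$ are the simple modules
over the image of $U(\fl)$ in $\End E$. By Theorem~\ref{howe}, $E$ gives a
Morita equivalence between this image and $U_\eta(\fd)$. This yields the
first family. The dimension formula follows from Theorem~\ref{howe}(2).

Now let $V$ be a simple $B$-module with $KV\neq0$. Then $Kw=V$ for every
nonzero $w\in V$. So $V$ is simple over $B'$, and the action of $K$
determines the action of $B$. Conversely, a simple $B'$-module not killed by
$K$ is a composition factor of some such $V$, and hence equals it. Finally,
$K$ kills $\Coind_{\fl_0}^\fl M$ exactly when this module is a composition
factor of the $\UU$-module $E$. By Lemma~\ref{imp}, this means that $M$ is a
composition factor of $E/\fm E$. This yields the second family.

If $I\subseteq\fm^2$, then $\Sigma_0=\Sigma^+$, so $K=0$. $\Box$

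\subsubsection{The number of variables} \label{variables}
Let $r=\dim\fn/\fn_0$, and let $\fj$ be the largest proper $\fn$-stable
ideal of $O$. By Lemma~\ref{imp}, $O/\fj\cong O_r$, and the quotients
$\fj^iA/\fj^{i+1}A$ are free over $O/\fj$. So $p^r$ divides $\ell$. In
particular, $r<n$ if $I\neq0$. The kernel of the map $\fn\to W(r)$ lies in
$\g_0$, which is an extension of $\mathfrak{gl}_n$ by a nilpotent ideal.
Thus every simple subquotient of $\fd$ or $\fl_0$ is a subquotient of $W(r)$
or of $\mathfrak{gl}_n$. This is the sense in which Theorem~\ref{main}
lowers the number of variables.

\subsection{Maximal height}

\subsubsection{The Poisson algebra}
Let $z$ be the top monomial of $P(n)$. The coefficient of $z$ vanishes on
brackets, so its multiples are one-dimensional modules. Since $z^{[p]}=0$,
their $p$-characters take all values at $z$. Hence every simple
$P(n)$-module has a twist with $\chi(z)=0$, that is, with $I\neq0$. So
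maximal height needs no separate treatment in type P.

\subsubsection{Corollary} \label{contact}
Let $n=2d-1$. For every $\eta$ in a dense open subset of $W(n)^*$, there is
$\chi\in K(n)^*$ such that
$$U_\eta(W(n))\cong\Mat_{p^{(d-1)p^n}}\big(U_\chi(K(n))\big).$$

\subsubsection{Proof}
Take $\chi$ of maximal height in type K, so that $\ell=p^n$ and $\fd=W(n)$.
By (\ref{rank}), the image of $U_\chi(K(n))$ in $\End E$ has dimension
$p^\ell$. So the action is faithful. By Theorem~\ref{howe}, the regular
right $U_\eta(W(n))$-module is a sum of $p^{(d-1)\ell}$ copies of $E$.
Taking endomorphisms, we get the required isomorphism for
$$\eta=\mu\circ\theta,\qquad\theta=dq_1+\sum_{j>1}(\xi_j/\xi_1)\,dq_j.$$
Here $\mu$ is any functional on $O$ that does not kill the socle.

It remains to show that the conjugates of these $\eta$ under the
automorphisms of $O$ contain a dense open set. We check that the action map
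is a submersion. The image of its differential is
$\mathrm{ad}^*(\g_0)\eta+(\ker\theta)^\perp$. We may replace $\g_0$ with
$\g$, since $\g=\g_0+K(n)$ and $K(n)$ preserves $\ker\theta$. A vector field
$D$ orthogonal to this space lies in $\ker\theta$. It also satisfies
$\mu(d\theta(D,D'))=0$ for all $D'\in\ker\theta$. Both $\mu$ and
$d\theta|_{\ker\theta}$ are nondegenerate, so $D=0$. $\Box$

\subsubsection{Line fields}
In type W, Theorem~\ref{main} is a tautology at maximal height. For $n=2$
there is a substitute. {\em A line field} is a submodule $\DD=OD$ of
$\g=W(2)$ with $D\notin\g_0$. We denote its normalizer in $\g$ by
$\fq(\DD)$. From now on $G$ acts on $\g$ by the adjoint action.

\subsubsection{Theorem} \label{w2}
Let $\chi\in W(2)^*$ have maximal height. Consider the pairs $(\DD,V)$,
where $\DD$ is a line field and $V$ is a simple $U_\chi(\fq(\DD))$-module
killed by $\DD$, taken up to isomorphism. The map
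$(\DD,V)\mapsto\Coind_{\fq(\DD)}^\g V$ is a bijection from these pairs to
the isomorphism classes of simple $U_\chi(\g)$-modules.

\subsubsection{Proof}
Let $s=x_1^{p-1}x_2^{p-1}$ and $z=s\partial_1$. We may assume that
$\chi(z)\neq0$. Then $z$ is invertible in $U_\chi(\g)$, since $z^{[p]}=0$.

Take a pair $(\DD,V)$. Then $\chi(s\DD)=0$, so
$\DD=O(\partial_2-c\partial_1)$ for a unique $c\in O$. The algebra
$C=\Coind_{\fq(\DD)}^\g\KK$ is the ring of functions on the $G$-orbit of
$\DD$ in the affine space of such line fields. So it is generated by the
coefficients $c_\alpha$ of $c$. The elements
$1\otimes f\partial_2-\sum_\alpha c_\alpha\otimes x^\alpha f\partial_1$ with
$f\in O$ span the tautological $C$-submodule of $C\otimes\g$, which is
$\g$-stable. Applying it to $\Coind V$, we get a $\g$-submodule with zero
image in $V$. Such a submodule is zero. So the representation $\rho$ on
$\Coind V$ satisfies
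$$\rho(f\partial_2)=\sum_\alpha c_\alpha\,\rho(x^\alpha f\partial_1).$$
Let $f$ run over the monomials $s/x^\beta$. The matrix with entries
$x^\alpha(s/x^\beta)\partial_1$ is triangular with $z$ on the diagonal, so
it is invertible over $U_\chi(\g)$. Hence each $c_\alpha$ acts as an element
of $U_\chi(\g)$ that does not depend on $(\DD,V)$. By Lemma~\ref{imp},
$\Coind V$ is simple. It determines $\DD$ through the eigenvalues of the
$c_\alpha$, and it determines $V$ as its fiber.

Conversely, let $L$ be a simple $U_\chi(\g)$-module. The form
$\chi(ff'\partial_1)$ on $O$ is nondegenerate, so $\chi(OD)=0$ for some
$D=\partial_2-c\partial_1$. The subalgebra $\fb=\fm D$ is restricted by
Hochschild's formula for $(fD)^p$. It has the character
$\lambda(fD)=D(f)(0)$, the trace of the linear part, and $\ker\lambda$
consists of $p$-nilpotent elements. For $t\in\mathbb F_p$, let
$L^*_t\subseteq L^*$ be the space on which $\fb$ acts by $t\lambda$. Since
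$\chi(\fb)=0$, some $L^*_t$ is nonzero. For $b\in\fb$ we have
$$[b,z]\in-\lambda(b)z+\KK sD,\qquad[b,D]\in-\lambda(b)D+\fb,$$
and $sD\in\ker\lambda$. So $z$ maps $L^*_t$ bijectively onto $L^*_{t-1}$,
and $D$ maps $L^*_0$ into $L^*_{-1}$. Thus $L_0^*\neq0$, and $z^{-1}D$ has
an eigenvector in it, with eigenvalue $\kappa$, say. This vector is killed
by the line field $\DD=O(D-\kappa z)=\KK(D-\kappa z)+\fb$. So $L/\DD L$ has
a simple $\fq(\DD)$-quotient $V$, and $L\cong\Coind V$. $\Box$

\section{Dimensions}

\subsection{Clifford theory}

\subsubsection{}
By {\em a projective representation} of $\fh$ we mean a restricted
homomorphism $\fh\to\mathfrak{pgl}(V)$. It makes $V$ a restricted module
over a central extension $\tilde\fh$ of $\fh$. Every $U_\chi(\fh)$-module
gives one; compare \cite[Section 1]{mr}. Let $\mt(\fh)$ be the maximal
dimension of a torus in $\fh$. It is additive in exact sequences, and
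$\mt(W(n))=n$ \cite[1.2 and 7.5]{st}. The following lemma is standard in
substance; see \cite{pan} for a similar reduction.

\subsubsection{Lemma} \label{clifford}
Let $V$ be an irreducible projective representation of $\fh$.
\begin{enumerate}
\item One has $\dim V=p^a\prod_i\dim V_i$. Here each $V_i$ is an irreducible
projective representation of a nonabelian restricted subquotient $\fs_i$ of
$\fh$ with no nontrivial restricted ideals, and
$\sum_i\mt(\fs_i)\leq\mt(\fh)$.
\item If $\fh$ has a solvable restricted subalgebra of codimension at most
one, then $\dim V=ep^a$ with $1\leq e<p$.
\end{enumerate}

\subsubsection{Proof}
(1) We use induction on $\dim\fh$. If $\fh$ has no nontrivial restricted
ideals, then it is nonabelian or has dimension at most one, and the claim is
clear. Otherwise let $\fb$ be a nontrivial restricted ideal, and let
$V_0\subseteq V$ be a simple $\tilde\fb$-submodule. The module $V$ is a
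quotient of the module induced from $V_0$. So all its
$\tilde\fb$-composition factors are isomorphic to $V_0$.

Hence every proper ideal of the algebra $B\subseteq\End V$ generated by
$\tilde\fb$ is nilpotent. If such an ideal is $\fh$-stable, it is zero.
Block's theorem \cite{blo} says that a finite-dimensional algebra with no
nontrivial ideals stable under its derivations is the tensor product of a
simple algebra and some $O_j$. So $B\cong\End V_0\otimes O_j$. By
Lemma~\ref{imp}, $V$ is coinduced from a simple module $V_0\otimes V_1$ over
the stabilizer $\tilde\fh'$ of the maximal ideal of $O_j$. The action of
$\fh'$ on the commutant $\End V_1$ of $\End V_0$ makes $V_1$ an irreducible
projective representation of $\fh'/\fb$. We apply the induction hypothesis
to $\fb$ and $\fh'/\fb$.

(2) Let $M\subseteq V$ be irreducible under the solvable subalgebra. By (1),
$\dim M$ is a power of $p$. The module induced from $M$ has a filtration by
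at most $p$ twists of $M$ by characters, and $V$ is its quotient. $\Box$

\subsection{Consequences}

\subsubsection{Corollary} \label{classical}
In Theorem~\ref{main}, assume that $p>n+1$ and that $p^2$ does not divide
$\ell$. Then each simple $U_\chi(\fl)$-module has dimension $p^a\dim V$ with
$a\in\mathbb Z$. Here $V$ is a simple module over the Lie algebra of a
simply connected semisimple group of rank at most $n$, possibly trivial.

\subsubsection{Proof}
By Theorem~\ref{main}, it suffices to treat an irreducible projective
representation of a restricted subalgebra of $\fn$ or $\g_0$. We apply
Lemma~\ref{clifford}(1). By \ref{variables}, $r\leq1$, so each $\fs_i$ is a
subquotient of $W(1)$ or of $\mathfrak{gl}_n$.

In the first case, Lemma~\ref{clifford}(2) shows that $\dim V_i$ is a power
of $p$ times the dimension of a simple $\mathfrak{sl}_2$-module. Also
$\mt(\fs_i)\geq1$, because $\fs_i$ is not nilpotent.

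In the second case, $\fs_i$ is a quotient of an irreducible restricted
subalgebra of $\mathfrak{gl}_e$ for some $e\leq n$. Lie's theorem holds in
dimension $e<p$, so the radical of this subalgebra consists of scalars. Its
semisimple quotient therefore embeds in $\mathfrak{sl}_e$. By \cite{st0}, a
semisimple Lie algebra with a faithful module of dimension $p-1$ is either
$W(1)$ or a direct sum of classical simple algebras. We can exclude $W(1)$,
since it has no faithful module of dimension $e<p-1$ \cite{cha}. So $\fs_i$
is classical. For reasons of dimension it is not $\mathfrak{psl}_{kp}$.
Hence it is the Lie algebra of a simply connected group of rank
$\mt(\fs_i)$, and its central extensions split \cite{vdk}. Thus $V_i$ is a
simple $\fs_i$-module.

We take for $V$ the tensor product of the modules obtained. $\Box$

\subsubsection{Corollary} \label{w2dim}
Apart from two restricted modules of dimension $p^2-1$, every simple
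$W(2)$-module has dimension $ep^a$ with $1\leq e<p$.

\subsubsection{Proof}
For small $\chi$ we use the list in \cite{hol}. There the dimensions are
$ep^2$ with $e\leq p$, except for $1$, $p^2-1$, $p^2-1$ when $\chi=0$. For
the other $\chi$ we use Theorems~\ref{main} and \ref{w2}, and check the
hypothesis of Lemma~\ref{clifford}(2).

It holds for subalgebras of $\g_0$, because a Borel subalgebra of
$\mathfrak{gl}_2$ has codimension one. If $I\neq0$ and
$\fn\not\subseteq\g_0$, then $r=1$. In this case $\fn_0$ preserves a line in
$\g/\g_0$, so it is solvable. For the same reason $\fq(\DD)\cap\g_0$ is
solvable. Since $\DD$ acts trivially on $V$, the image of
$\fq(\DD)\cap\g_0$ has codimension at most one in the image of $\fq(\DD)$ in
$\mathfrak{pgl}(V)$. $\Box$

\section{Concluding remarks}

\subsection{Symplectic subschemes}

\subsubsection{Example}
Let $0<e<d$, and take a $p$-character of $P(2e)$ of maximal height. Compose
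it with the map $P(2d)\to P(2e)$ that sets the extra variables to zero. The
two $p$-characters have the same $A$, $\fd$, and $\eta$. Applying
Theorem~\ref{main} twice, we turn every simple $P(2e)$-module $V$ of maximal
height into a simple $P(2d)$-module of dimension $p^{(d-e)p^{2e}}\dim V$.
In particular, $P(2d)$ has a simple module of dimension $p^{(d-e)p^{2e}}$.
One can think of it as a quantization of the space of symplectic subschemes
of $X$ in $2e$ variables. The excluded value $e=0$ would be the quantization
problem of Groenewold and van Hove.

\subsection{The remaining cases}

\subsubsection{Question}
Can the simple modules of maximal height over $W(n)$ and $K(n)$ with
$n\geq3$, and those over $S(n)$, be reduced to Lie algebras in fewer
variables?

\subsubsection{}
Suppose that such a reduction exists, and that it extends, along with
Theorem~\ref{main}, to the projective representations of all simple Lie
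algebras of Cartan type. For $p>5$ one could then alternate it with
Lemma~\ref{clifford}. The dimension of any simple module over any restricted
Lie algebra would be expressed through classical Lie algebras and
$p$-characters of low height. Corollary~\ref{classical} is a case in which
one step suffices.

\end{document}
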